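\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Optimal Poisson approximation on permuted regular graphs]{Optimal Poisson approximation for path occupancies on permuted regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
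Concatenate $L$ regular directed graphs on $d$ vertices, of degrees $r_1,\ldots,r_L\ge2$, with an independent uniform permutation before each layer, and count the paths from a fixed vertex to each endpoint. Chiclana proved that the empirical distribution of these counts is asymptotically Poisson when their mean is bounded and $\sum_t r_t=o(d)$.

We find the optimal error in this approximation for all values of the parameters. With $\lambda_t=r_1\cdots r_t/d$, the expected Wasserstein distance to $\Pois(\lambda_L)$, maximized over the graphs, is within absolute constant factors of
\[
\min\{\lambda_L,\sqrt{\lambda_L}\}\,\min\{1,\rho_L\},
\qquad
\rho_L^2=\sum_{t=1}^L\min\{r_t/d,\lambda_t^2\}.
\]
For bounded degrees, every choice of graphs has an error of this order. For arbitrary graphs, the error is negligible on the scale of the Poisson law if and only if $\sum_t r_t=o(d)$, however large the mean is.

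The upper bound comes from a comparison with convolution powers that holds for any real initial vector. As an application, we obtain the total-variation distance to consensus in synchronous averaging with a vanishing relative error, long after the cutoff time.
\end{abstract}

\maketitle

\section{Introduction}

Throw $B$ balls independently and uniformly into $d$ boxes, and record for each $k$ the fraction of boxes that receive $k$ balls. For large $d$, the resulting random measure is close to the Poisson law of mean $B/d$. Chiclana \cite{Chiclana} recently showed that this remains true, when $B$ is comparable to $d$, for a strongly dependent allocation in which the balls are the paths of a layered random graph. We determine the order of the error in that approximation.

The model is as follows. Let $P_t$ be the transition matrix of an $r_t$-regular directed graph on $[d]$, with loops allowed, and let $\Pi_1,\ldots,\Pi_L$ be independent uniform permutation matrices. Put
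\[
R_t=\Pi_1P_1\cdots\Pi_tP_t,\qquad
B_t=r_1\cdots r_t,\qquad
\lambda_t=\frac{B_t}{d},\qquad
S_t=\frac{r_1+\cdots+r_t}{d}.
\]
A layer of degree one only relabels the vertices and can be deleted, so we assume throughout that $L\ge1$ and $2\le r_t\le d$. The integer $N_t(i,j)=B_t(R_t)_{ij}$ counts the paths from $i$ to $j$ through the first $t$ layers. Fix $i\in[d]$ and let
\[
\nu_t=\frac1d\sum_{j=1}^d\delta_{N_t(i,j)},
\]
a random probability measure with mean $\lambda_t$. The main theorem of \cite{Chiclana} states that, if $S_L\le1/4$, then
\begin{equation}\label{eq:old}
\E W_1\bigl(\nu_L,\Pois(\lambda_L)\bigr)
\le14\lambda_L\sqrt{1+\lambda_L}\,
\sqrt{S_L\frac{\log(1/S_L)}{\log\log(1/S_L)}},
\end{equation}
where $W_1$ is the $1$-Wasserstein distance.

Our main result replaces \eqref{eq:old} by a two-sided estimate with no hypothesis on the parameters. Define
\[
\Lambda_L=\min\{\lambda_L,\sqrt{\lambda_L}\},
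\qquad
\rho_L=\Bigl(\sum_{t=1}^L\min\Bigl\{\frac{r_t}{d},\lambda_t^2\Bigr\}\Bigr)^{1/2}.
\]
Here $\Lambda_L$ is the order of the mean absolute deviation of $\Pois(\lambda_L)$, and $\rho_L$ plays the role of a relative error.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $d$, $L$ and $r_1,\ldots,r_L$,
\[
c\,\Lambda_L\min\{1,\rho_L\}
\le\max_{P_1,\ldots,P_L}\E W_1\bigl(\nu_L,\Pois(\lambda_L)\bigr)
\le C\,\Lambda_L\min\{1,\rho_L\},
\]
where the maximum is over all choices of $r_t$-regular kernels $P_t$.
\end{theorem}

Since $\rho_L\le\sqrt{S_L}$, the upper bound removes the logarithmic factor from \eqref{eq:old}, and for large means it replaces $\lambda_L^{3/2}$ by $\lambda_L^{1/2}$. The second change widens the range considerably. For a fixed degree $r$, the bound \eqref{eq:old} improves on the trivial bound $2\sqrt{\lambda_L}$ only when $L\le\frac32\log_rd$, while Theorem~\ref{thm:main} is informative for all $L=o(d)$. On the integers, $W_1$ dominates the differences of point masses and of distribution functions. Hence the bounds of order $\lambda_L\sqrt{S_L}$ in \cite[Theorems 1.2 and 1.3]{Chiclana} also follow. Unlike \cite{Chiclana}, we do not compute the constants.

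The lower bound holds for a large class of graphs. For an $r$-regular kernel $P$, let $A_{kl}$ be the number of common out-neighbors of $k$ and $l$, and define the \emph{overlap}
\[
\gamma(P)=\frac1{dr^3}\sum_{k\ne l}A_{kl}^2.
\]
Since $A_{kl}\le r$ and $\sum_{l\ne k}A_{kl}=r(r-1)$, we always have $1/(2r)\le\gamma(P)\le1$. A disjoint union of complete graphs with loops has overlap $1-1/r$.

\begin{theorem}\label{thm:overlap}
For every $\gamma>0$ there is $c_\gamma>0$ such that, if $\gamma(P_t)\ge\gamma$ for all $t$, then
\[
\E W_1\bigl(\nu_L,\Pois(\lambda_L)\bigr)\ge c_\gamma\Lambda_L\min\{1,\rho_L\}.
\]
\end{theorem}

Thus, for bounded degrees, the geometry does not affect the order of the error.

\begin{corollary}\label{cor:fixed}
Fix $r\ge2$. If all layers are $r$-regular and $r^L\ge d$, then
\[
\E W_1\bigl(\nu_L,\Pois(\lambda_L)\bigr)\asymp\sqrt{\lambda_L}\,\min\{1,\sqrt{L/d}\},
\]
with constants depending only on $r$. In particular, the error has order $\sqrt{(\log d)/d}$ when $r^L/d$ also stays bounded.
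\end{corollary}

For graphs of large degree and small overlap, we do not determine the exact order of the error. We can still say exactly when it is negligible.

\begin{theorem}\label{thm:iff}
For every choice of kernels,
\[
\E W_1\bigl(\nu_L,\Pois(\lambda_L)\bigr)\ge\frac{\Lambda_L}{12}\bigl(1-e^{-S_L/2}\bigr)^{3/2}.
\]
Consequently, along any sequence of models, $\Lambda_L^{-1}\E W_1(\nu_L,\Pois(\lambda_L))\to0$ if and only if $S_L\to0$.
\end{theorem}

\subsection{Main ingredients}

The upper bound rests on a statement that does not involve the Poisson law. For a row vector $y\in\R^d$, let $\nu_t^y$ be the empirical measure of the coordinates of $B_t\,yR_t$. We write $\mu^{*n}$ for the $n$-fold convolution of $\mu$.

\begin{theorem}\label{thm:convolution}
Let $y\in\R^d$ have empirical measure $\mu$, let $\sigma^2$ be the variance of $\mu$, and set $\Sigma=\sigma\sqrt{B_L}$. Then
\[
\E W_1\bigl(\nu_L^y,\mu^{*B_L}\bigr)\le C\,\Sigma\sqrt{S_L}.
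\]
If $y\in\Z^d$, the factor $\Sigma$ can be replaced by $\min\{\Sigma,\Sigma^2\}$.
\end{theorem}

Three observations drive the proof. First, regularity makes every linear statistic of a layer deterministic, so its fluctuations are controlled by second differences. Second, the resulting error in the characteristic function is proportional to its distance from the unit circle, and such errors are not amplified by taking high powers. Third, the derivative of the characteristic function obeys a similar estimate. This gives a weighted $L^2$ bound on distribution functions and avoids the logarithmic loss.

For the lower bound, we show that the variance of $\nu_L$ deviates from $\lambda_L$ by a relative amount of order $\rho_L$. We then show that this deviation is visible in a single Fourier coefficient.

\subsection{Applications}

Let $u$ be the uniform distribution on $[d]$, and let $Z_\lambda\sim\Pois(\lambda)$. Put
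\[
\Psi(\lambda)=\frac{\E|Z_\lambda-\lambda|}{2\lambda}=\Pp(Z_\lambda=\lfloor\lambda\rfloor).
\]
By \cite[Corollary 1.4]{Chiclana}, the distance from the $i$-th row of $R_L$ to $u$ is approximated by $\Psi(\lambda_L)$ with additive error $O(\lambda_L\sqrt{S_L})$. We obtain a relative error that is uniform in $\lambda_L$.

\begin{corollary}\label{cor:tv}
For every choice of kernels,
\[
\E\left|\frac{\|(R_L)_i-u\|_{\TV}}{\Psi(\lambda_L)}-1\right|\le C\min\{1,\lambda_L\}\,\rho_L.
\]
\end{corollary}

In the synchronous averaging model of \cite{Chiclana}, $d$ agents are repeatedly split at random into groups of size $b$, and each group averages its opinions. Up to relabelling, this is the case in which every layer is a union of complete graphs of size $b$. The worst-case distance to consensus is $\mathcal C_d(L)=\sup_\mu\E\|\mu R_L-u\|_{\TV}$, where $\mu$ ranges over probability vectors. Corollary~\ref{cor:tv} gives
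\begin{equation}\label{eq:consensus}
\mathcal C_d(L)=\Psi(b^L/d)\Bigl(1+O\bigl(\sqrt{bL/d}\bigr)\Bigr).
\end{equation}
For fixed $b$, the cutoff profile therefore remains asymptotically exact for all $L=o(d)$, although the cutoff occurs at $\log_bd$.

\subsection{Relation to previous work}

The closest work is \cite{Chiclana}. From it we take the model, the comparison of the empirical transform with its $r$-th power at each layer, and the use of the Poincar\'e inequality for random transpositions. The formula \eqref{eq:EU} for the expected variance is equivalent to \cite[Corollary 6.4]{Chiclana}. For classical occupancy problems and the Stein--Chen method, see \cite{BHJ}. We use the Stein factors of Barbour and Xia \cite{BX}.

Two of our one-step estimates have known antecedents. Lemma~\ref{lem:local} is an $L^2$ form of the Brascamp--Lieb inequalities on the symmetric group, due to Carlen, Lieb and Loss \cite{CLL} and to Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. Its proof uses their commutation idea. The bias estimate \eqref{eq:bias} is a variance-sensitive version of Bobkov's inequality for symmetric polynomials \cite{Bobkov}; see also Roos \cite{Roos}. We include short proofs of both.

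Theorem~\ref{thm:convolution} is a form of propagation of chaos, and its proof uses the usual device of telescoping along the limiting evolution. Propagation of chaos for sequential pairwise averaging is discussed by Cao \cite{Cao}. Mixing results for sequential averaging, in which one pair or one block is updated at a time, appear in \cite{CDSZ,CQS,YZ}.

\section{Notation and setup}

The letters $c,C$ denote positive absolute constants that may change from line to line, and $c_\gamma$ depends only on $\gamma$. For complex $X$ we write $\Var X=\E|X-\E X|^2$. For measures on $\R$ we use $W_1(\mu,\nu)=\int|F_\mu-F_\nu|\dd x$, where $F_\mu(x)=\mu((-\infty,x])$, together with the descriptions of $W_1$ by couplings and by Lipschitz functions.

An $r$-regular kernel has exactly $r$ nonzero entries, all equal to $1/r$, in each row and each column. Let $\Gamma_P(j)=\{k:P_{kj}>0\}$. Write $(x\Pi_t)(k)=x(\pi_t(k))$, and let $\F_t$ be generated by $\pi_1,\ldots,\pi_t$. The vectors $y_t=B_t\,yR_t$, with $y_0=y$ and $B_0=1$, satisfy
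\[
y_t(j)=\sum_{k\in\Gamma_{P_t}(j)}y_{t-1}(\pi_t(k)).
\]
The mean of $\nu_t^y$ is deterministic. We denote its variance by $\sigma_t^2$, its fourth central moment by $\kappa_t$, and the characteristic function of its centered version by $\varphi_t$. The formula for the variance of a sample without replacement gives
\begin{equation}\label{eq:meanvar}
\E[\sigma_t^2\mid\F_{t-1}]=r_t\sigma_{t-1}^2\,\frac{d-r_t}{d-1}.
\end{equation}
Path multiplicities correspond to the basis vector $y=e_i$. In that case we set $U_t=\sigma_t^2/\lambda_t$, so that
\begin{equation}\label{eq:EU}
\E U_t=\Bigl(1-\frac1d\Bigr)\prod_{k=1}^t\Bigl(1-\frac{r_k-1}{d-1}\Bigr),
\qquad
1-\frac1d-S_t\le\E U_t\le e^{-S_t/2}.
\end{equation}

The inequality $\lambda_t^2\le r_t/d$ is equivalent to $B_{t-1}B_t\le d$. It therefore holds exactly on an initial segment $1\le t\le s$ of the layers, with $s\ge1$. We keep the notation
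\[
p=\lambda_s,\qquad S'=S_L-S_s.
\]
Since $r_t/d\le\lambda_t$ and $\lambda_t\ge2\lambda_{t-1}$, we have
\begin{equation}\label{eq:rho}
\max\{p,\sqrt{S'}\}\le\rho_L\le2p+\sqrt{S'},
\qquad
\rho_L^2\le S_L\le2\rho_L+\rho_L^2.
\end{equation}

We will often use the following facts about characteristic functions.

\begin{lemma}\label{lem:cf}
Let $X$ be centered, with variance $\sigma^2$ and characteristic function $\psi$. Then
\[
|1-\psi(\theta)|\le\tfrac12\sigma^2\theta^2,\qquad
1-|\psi(\theta)|^2\le\sigma^2\theta^2,\qquad
|\psi'(\theta)|^2\le\sigma^2\bigl(1-|\psi(\theta)|^2\bigr).
\]
If $X$ takes values in a translate of $\Z$, then also $1-|\psi(\theta)|^2\le4\sigma^2$ and $\E|X|\le2\sigma^2$.
\end{lemma}

\begin{proof}
The first bound is Taylor's formula, and it implies the second. For the third, apply Cauchy--Schwarz to $\psi'=\ii\,\E[X(e^{\ii\theta X}-\psi)]$. In the last case, take an independent copy $X'$. Then $\E|X|\le\E|X-X'|\le\E|X-X'|^2$ and $1-|\psi|^2=\E[1-\cos\theta(X-X')]\le2\E|X-X'|^2$.
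\end{proof}

\section{One-step estimates}\label{sec:one}

In this section $P$ is $r$-regular with $2\le r\le d/2$, and $\pi$ is a uniform permutation. We fix $y\in\R^d$ whose empirical measure $\mu$ is centered, with variance $\sigma^2$, fourth moment $\kappa$ and characteristic function $\varphi$. Put
\[
y_+(j)=\sum_{k\in\Gamma_P(j)}y(\pi(k)),\qquad
T_g=\frac1d\sum_{j=1}^dg(y_+(j)),\qquad
Y_k=\sum_{l=1}^ky(\pi(l)).
\]
Let $\sigma_+^2$ and $\varphi_+$ be the variance and the characteristic function of the empirical measure of $y_+$. Each $y_+(j)$ has the law of $Y_r$, and $\E Y_k^2\le k\sigma^2$.

\subsection{Fluctuations of a single layer}

Let $\tau_{kl}$ be the transposition of $k$ and $l$, and define
\[
\mathcal Lf(\pi)=\sum_{k<l}\bigl(f(\pi)-f(\pi\tau_{kl})\bigr),
\qquad
\mathcal E(f)=\langle f,\mathcal Lf\rangle=\frac12\sum_{k<l}\E|f(\pi)-f(\pi\tau_{kl})|^2.
\]
The operator $\mathcal L$ has spectral gap $d$, that is, $\Var f\le\mathcal E(f)/d$; see \cite{DS}. In particular, if $I$ is a uniform $j$-subset of an $N$-element set and $1\le j<N$, then
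\begin{equation}\label{eq:slice}
\Var f(I)\le\frac{j(N-j)}{2N}\,\E\bigl|f(I'\cup\{k\})-f(I'\cup\{k'\})\bigr|^2,
\end{equation}
where $I'$ is a uniform $(j-1)$-subset and $k\ne k'$ are uniform outside $I'$.

\begin{lemma}\label{lem:local}
If $f_j(\pi)$ depends only on the restriction of $\pi$ to $\Gamma_P(j)$, then
$\Var\bigl(\sum_jf_j\bigr)\le2r\sum_j\Var f_j$.
\end{lemma}

\begin{proof}
Assume $\E f_j=0$ and let $h_j=\mathcal L^{-1/2}f_j$. The set of transpositions is invariant under conjugation, so $\mathcal L$ and $\mathcal L^{-1/2}$ commute with right translations. Hence $h_j(\pi\tau_{kl})=h_j(\pi)$ whenever $k,l\notin\Gamma_P(j)$. A given transposition thus changes at most $2r$ of the functions $h_j$. By Cauchy--Schwarz,
\[
\Var\Bigl(\sum_jf_j\Bigr)=\mathcal E\Bigl(\sum_jh_j\Bigr)\le2r\sum_j\mathcal E(h_j)=2r\sum_j\Var f_j.\qedhere
\]
\end{proof}

Let $Y$ have the law of $Y_{r-2}$, and let $\xi_1,\xi_1',\xi_2,\xi_2'$ be independent samples from $\mu$, independent of $Y$. For $g:\R\to\mathbb C$ set
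\[
\nabla^2g=g(Y+\xi_1+\xi_2)-g(Y+\xi_1'+\xi_2)-g(Y+\xi_1+\xi_2')+g(Y+\xi_1'+\xi_2').
\]

\begin{lemma}\label{lem:second}
For every $g$,
\[
\Var T_g\le\min\Bigl\{\frac{2r}{d}\,\E|g(Y_r)|^2,\ \frac{8r^3}{d}\,\E|\nabla^2g|^2\Bigr\}.
\]
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:local}. For the second, define, for $r$-subsets $I$ of $[d]$,
\[
f(I)=g\Bigl(\sum_{k\in I}y(k)\Bigr),\qquad
a(k)=\binom{d-2}{r-1}^{-1}\sum_{I\ni k}f(I),\qquad
f^\circ(I)=f(I)-\sum_{k\in I}a(k).
\]
By regularity, $\sum_j\sum_{k\in\Gamma_P(j)}a(\pi(k))$ does not depend on $\pi$. Lemma~\ref{lem:local} therefore gives $\Var T_g\le(2r/d)\Var f^\circ(I)$, with $I$ uniform.

Fix $k\ne k'$. In $a(k)-a(k')$, the sets containing both $k$ and $k'$ cancel. Hence $a(k)-a(k')$ is the average of $f(I'\cup\{k\})-f(I'\cup\{k'\})$ over the $(r-1)$-subsets $I'$ of $[d]\setminus\{k,k'\}$. So \eqref{eq:slice} yields
\[
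\Var f^\circ(I)\le\frac r2\,\E\Var\bigl(f(I'\cup\{k\})-f(I'\cup\{k'\})\mid k,k'\bigr).
\]
Apply \eqref{eq:slice} again, now on $[d]\setminus\{k,k'\}$. This bounds $\Var f^\circ(I)$ by $r^2/4$ times the mean square of the second difference above, with all $r+2$ indices sampled without replacement. Given the $r-2$ indices that form $Y$, each admissible quadruple of further indices has probability
\[
\frac1{(d-r+2)(d-r+1)(d-r)(d-r-1)}\le\frac{16}{d^4}.
\]
Thus $\Var f^\circ(I)\le4r^2\,\E|\nabla^2g|^2$.
\end{proof}

Fix $\theta\in\R$, which we suppress from the notation, and put
\[
v=1-|\varphi|^2,\qquad v_k=\min\{1,kv\}.
\]
Primes on characteristic functions denote derivatives in $\theta$.

\begin{lemma}\label{lem:one}
We have $\Var e^{\ii\theta Y_k}\le v_k$ for $1\le k\le r$, and
\begin{gather}
\Var\sigma_+^2\le128\frac rd(r\sigma^2)^2,\qquad
\Var\varphi_+\le32\frac rdv_r^2,\qquad
\Var\varphi_+'\le288\frac rd\,r\sigma^2v_r,\label{eq:vars}\\
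|\E\varphi_+-\varphi^r|\le4\frac rdv_r.\label{eq:bias}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_l=e^{\ii\theta y(\pi(l))}$. Since $\E|X_1-X_2|^2=2dv/(d-1)$, the first claim follows from \eqref{eq:slice}.

For \eqref{eq:vars} we use Lemma~\ref{lem:second}. If $g(x)=x^2$, then $\nabla^2g=2(\xi_1-\xi_1')(\xi_2-\xi_2')$, which has mean square $16\sigma^4$. If $rv\ge1$, the other two estimates follow from the first bound of that lemma. Suppose that $rv<1$, and let $D_a=e^{\ii\theta\xi_a}-e^{\ii\theta\xi_a'}$. Then $\E|D_a|^2=2v$ and $\E|\partial_\theta D_a|^2\le2\sigma^2$. For $g(x)=e^{\ii\theta x}$ we have $\nabla^2g=e^{\ii\theta Y}D_1D_2$, with mean square $4v^2$. For $g(x)=\ii xe^{\ii\theta x}$, the second difference is the $\theta$-derivative of this product. Its mean square is at most $3(4r\sigma^2v^2+8\sigma^2v)\le36\sigma^2v$.

For \eqref{eq:bias}, let $E_k=\E e^{\ii\theta Y_k}$. Conditioning on $\pi(1),\ldots,\pi(k)$ gives
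\[
E_{k+1}-\varphi E_k=-\frac1{d-k}\,\E\Bigl[e^{\ii\theta Y_k}\sum_{l\le k}(X_l-\varphi)\Bigr].
\]
The sum is centered, with variance at most $kv$. So for $k<r$ the right side has modulus at most $(2/d)\sqrt{rv\,v_r}$. The case $v=0$ is now clear. Otherwise $\sum_{k<r}|\varphi|^k\le\min\{r,2/v\}$, and
\[
|E_r-\varphi^r|\le\frac2d\sqrt{rv\,v_r}\,\min\{r,2/v\}\le4\frac rdv_r.\qedhere
\]
\end{proof}

\subsection{Stability under powers}

We call $y$ a \emph{lattice} vector if its coordinates lie in a translate of $\Z$. Let $\omega(\theta)=\theta^2$. For lattice vectors we may instead take $\omega(\theta)=\min\{\theta^2,4\}$. The constants in the next lemma do not depend on $n$.

\begin{lemma}\label{lem:powers}
Assume $r\le d/24$ and let $n\ge1$. Write $z=\varphi_+$, $\zeta=\E z$ and $\varepsilon=z-\zeta$. Then
\begin{align}
\E|z^n-\zeta^n-n\zeta^{n-1}\varepsilon|+|\zeta^n-\varphi^{rn}|&\le C\frac rd\,v_{nr},\label{eq:p1}\\
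\Var(z^n)&\le C\frac rd\,v_{nr}^2,\label{eq:p2}\\
\Var\bigl((z^n)'\bigr)&\le C\frac rd\,nr\sigma^2\min\{1,nr\sigma^2\omega\}.\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. We have $|\varphi|^r\le e^{-v_r/2}\le1-v_r/3$, so \eqref{eq:bias} gives $|\zeta|\le1-v_r/6$. Therefore $h=\sum_{k=0}^{n-1}|\zeta|^k$ satisfies
\begin{equation}\label{eq:h}
h\le n,\qquad hv_r\le\min\{nv_r,6\}\le6v_{nr}.
\end{equation}
Let $Q=\sum_{k=0}^{n-1}\zeta^kz^{n-1-k}$. Then
\[
z^n-\zeta^n=\varepsilon Q,\qquad
z^n-\zeta^n-n\zeta^{n-1}\varepsilon=\varepsilon^2\sum_{k=0}^{n-2}(k+1)\zeta^kz^{n-2-k}.
\]
Since $|z|\le1$, we have $|Q|\le h$, and the last sum has modulus at most $h^2$. Similarly, $|\zeta^n-\varphi^{rn}|\le h|\zeta-\varphi^r|$. Now \eqref{eq:p1} and \eqref{eq:p2} follow from Lemma~\ref{lem:one} and \eqref{eq:h}.

For \eqref{eq:p3} it suffices to bound $\E|(z^n-\zeta^n)'|^2$. Set
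\[
x=nr\sigma^2,\qquad\alpha=\min\{1,x\omega\}\ge v_{nr},\qquad\tau=\frac{\sigma_+^2}{r\sigma^2}.
\]
The function $\zeta$ is the characteristic function of $Y_r$, so Lemmas~\ref{lem:cf} and~\ref{lem:one} give $|\zeta'|^2\le r\sigma^2v_r$. For $k\le n$, the function $z^k$ is the characteristic function of a centered law of variance at most $x\tau$, so $|(z^k)'|^2\le x\tau$. On the event $\{\tau\le2\}$, it follows that
\[
|Q'|\le h^2\sqrt{r\sigma^2v_r}+h\sqrt{2x}\le4h\sqrt x,
\]
where we used $h^2v_r\le6n$. Consequently,
\[
\E\bigl[|(\varepsilon Q)'|^2;\tau\le2\bigr]
\le2h^2\,\E|\varepsilon'|^2+32h^2x\,\E|\varepsilon|^2
\le C\frac rd\,x\,v_{nr}.
\]
On $\{\tau>2\}$, Lemma~\ref{lem:cf} gives $|(z^n)'|^2\le x\alpha\tau^2$ and $|(\zeta^n)'|^2\le x\alpha$. As $\E\tau\le1$, we have $\E[\tau^2;\tau>2]\le4\Var\tau\le Cr/d$ by \eqref{eq:vars}. This event therefore contributes at most $C(r/d)x\alpha$.
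\end{proof}

\section{Proof of Theorem~\ref{thm:convolution}}

After subtracting a constant, we may assume that $\mu$ is centered, and also that $\sigma>0$. In the general case take $\omega(\theta)=\theta^2$ and $\ell=\Sigma$. In the lattice case take $\omega(\theta)=\min\{\theta^2,4\}$ and $\ell=\max\{\Sigma,1/2\}$. Both assertions follow from
\begin{equation}\label{eq:goal}
\E W_1\bigl(\nu_L^y,\mu^{*B_L}\bigr)\le C\frac{\Sigma^2}{\ell}\sqrt{S_L}.
\end{equation}
By \eqref{eq:meanvar}, $\E\sigma_L^2\le\Sigma^2$. If $S_L>1/24$, then \eqref{eq:goal} follows by bounding $W_1$ by the sum of the two first absolute moments, using Lemma~\ref{lem:cf} in the lattice case. Assume from now on that $S_L\le1/24$.

Let $V_t=\sigma_t^2/(B_t\sigma^2)$. By \eqref{eq:meanvar} and \eqref{eq:vars},
\begin{equation}\label{eq:V2}
\E V_t^2\le(1+128r_t/d)\,\E V_{t-1}^2,\qquad\text{so}\qquad\E V_t^2\le e^{128S_L}\le C.
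\end{equation}
Put $n_t=B_L/B_t$ and $G_t=\varphi_t^{n_t}$. Then $G_0$ and $G_L$ are the characteristic functions of $\mu^{*B_L}$ and $\nu_L^y$. Write $G_L-G_0=M+D$, where
\[
M=\sum_{t=1}^L\bigl(G_t-\E[G_t\mid\F_{t-1}]\bigr),\qquad
D=\sum_{t=1}^L\bigl(\E[G_t\mid\F_{t-1}]-G_{t-1}\bigr).
\]
Define
\[
m(\theta)=\min\{1,\Sigma^2\omega(\theta)\}=\Sigma^2\min\{\theta^2,\ell^{-2}\}.
\]
We apply Lemma~\ref{lem:powers} conditionally on $\F_{t-1}$, with $n=n_t$. Here $n_tr_t\sigma_{t-1}^2=\Sigma^2V_{t-1}$, and
\[
v_{nr}\le\min\{1,\Sigma^2V_{t-1}\omega\}\le(1+V_{t-1})m.
\]
Orthogonality of martingale increments and \eqref{eq:V2} give, for every $\theta$,
\begin{equation}\label{eq:MD}
\E|M|^2\le CS_Lm^2,\qquad
\E|M'|^2\le CS_L\Sigma^2m,\qquad
|D|\le Cm\sum_{t=1}^L\frac{r_t}d(1+V_{t-1}).
\end{equation}
Direct integration over $\R$ gives
\begin{equation}\label{eq:ints}
\int\frac{m^2}{\theta^2}\dd\theta=\frac{8\Sigma^4}{3\ell^3},\qquad
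\int\frac{m^2}{\theta^4}\dd\theta=\frac{8\Sigma^4}{3\ell},\qquad
\int\frac{m}{\theta^2}\dd\theta=\frac{4\Sigma^2}{\ell}.
\end{equation}

Both $M$ and $D$ are Fourier transforms of finitely supported signed measures of mass zero. Their distribution functions $F_M$ and $F_D$ have compact support, and their Fourier transforms are $\ii M/\theta$ and $\ii D/\theta$. By Plancherel's theorem, \eqref{eq:MD} and \eqref{eq:ints},
\[
\E\int(\ell^2+x^2)F_M(x)^2\dd x
\le C\,\E\int\Bigl(\frac{\ell^2|M|^2}{\theta^2}+\frac{|M'|^2}{\theta^2}+\frac{|M|^2}{\theta^4}\Bigr)\dd\theta
\le CS_L\frac{\Sigma^4}{\ell}.
\]
Since $\int(\ell^2+x^2)^{-1}\dd x=\pi/\ell$, Cauchy--Schwarz yields
\[
\E\|F_M\|_1\le C\frac{\Sigma^2}{\ell}\sqrt{S_L}.
\]
The pointwise bound on $D$ gives in the same way $\E\|F_D\|_2\le CS_L\Sigma^2\ell^{-3/2}$.

The sum $F_M+F_D$ is the difference of the distribution functions of $\nu_L^y$ and $\mu^{*B_L}$. By Chebyshev's inequality, the integral of its modulus over $\{|x|>R\}$ is at most $(\sigma_L^2+\Sigma^2)/R$. Hence, for every $R>0$,
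\[
\E W_1\bigl(\nu_L^y,\mu^{*B_L}\bigr)\le\E\|F_M\|_1+\sqrt{2R}\,\E\|F_D\|_2+\frac{2\Sigma^2}R.
\]
The choice $R=\ell/\sqrt{S_L}$ proves \eqref{eq:goal}.\qed

\section{Quantitative Poisson approximation}

From now on $y=e_i$, and we abbreviate $\lambda=\lambda_L$, $\Lambda=\Lambda_L$ and $\rho=\rho_L$. We also set $\ell=\max\{1,\sqrt\lambda\}$, so that $\Lambda=\lambda/\ell$.

We treat the first $s$ layers by the Stein--Chen method. By \cite[Theorem 1.1]{BX}, if $h$ is $1$-Lipschitz on the nonnegative integers, the equation $\lambda f(k+1)-kf(k)=h(k)-\E h(Z_\lambda)$ has a bounded solution with
\begin{equation}\label{eq:stein}
\sup_{k\ge1}|f(k+1)-f(k)|\le\min\Bigl\{1,\frac8{3\sqrt{2e\lambda}}\Bigr\}\le\frac2\ell.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Condition on $\F_s$, and let $n=B_L/B_s$, so that $np=\lambda$. Let $X_1,\ldots,X_n$ be independent with law $\nu_s$. Put $X=X_1+\cdots+X_n$ and $X'=X-X_1$. Since $\E[(p-X_1)f(X'+1)]=0$, symmetry gives
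\[
\E[\lambda f(X+1)-Xf(X)]
=n\,\E\bigl[p\bigl(f(X+1)-f(X'+1)\bigr)-X_1\bigl(f(X)-f(X'+1)\bigr)\bigr].
\]
By \eqref{eq:stein},
\[
W_1\bigl(\nu_s^{*n},\Pois(\lambda)\bigr)\le\frac{2n}\ell(p^2+f_2),
\qquad f_2=\int k(k-1)\dd\nu_s(k).
\]
Now remove the conditioning. We have $f_2=p(U_s-1)+p^2$, so $\E f_2\le p^2$ by \eqref{eq:EU}. Thus $\E W_1(\nu_s^{*n},\Pois(\lambda))\le4\Lambda p$.

If $s<L$, apply Theorem~\ref{thm:convolution} to the remaining layers, conditionally on $\F_s$ and with initial vector $y_s\in\Z^d$. There $\Sigma^2=\lambda U_s$, so $\min\{\Sigma,\Sigma^2\}\le\Lambda(1+U_s)$. This gives $\E W_1(\nu_L,\nu_s^{*n})\le C\Lambda\sqrt{S'}$, which also holds trivially if $s=L$. By \eqref{eq:rho},
\[
\E W_1\bigl(\nu_L,\Pois(\lambda)\bigr)\le C\Lambda\rho.
\]
Finally, comparing both measures with $\delta_0$ or with $\delta_\lambda$ shows that the left side is at most $2\Lambda$.
\end{proof}

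\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Let $\beta=1-e^{-S_L/2}$ and $K=\sqrt{8/\beta}$. The function $f(x)=\min\{(x-\lambda)^2,K^2\ell^2\}$ is $2K\ell$-Lipschitz. By \eqref{eq:EU}, $\E\int f\dd\nu_L\le\lambda(1-\beta)$. Since $\E(Z_\lambda-\lambda)^4=\lambda+3\lambda^2\le4\lambda\ell^2$,
\[
\E f(Z_\lambda)\ge\lambda-\frac{\E(Z_\lambda-\lambda)^4}{K^2\ell^2}\ge\lambda(1-\beta/2).
\]
Therefore $2K\ell\,\E W_1(\nu_L,\Pois(\lambda))\ge\lambda\beta/2$, which gives the inequality. The equivalence follows from it and from the upper bound just proved, because $\rho^2\le S_L$.
\end{proof}

\section{Lower bounds}

\subsection{Moment estimates}

Until the proof of Theorem~\ref{thm:overlap} we assume $\rho\le1/72$. By \eqref{eq:rho}, this gives $S_L\le3\rho\le1/24$ and $p\le1/72$. By \eqref{eq:meanvar} and \eqref{eq:EU}, the process $\widetilde U_t=U_t/\E U_t$ is a martingale and $1/2\le\E U_t\le1$. Let $\Delta_t=\widetilde U_t-\widetilde U_{t-1}$ and $U^*=\max_{t\le L}U_t$.

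\begin{lemma}\label{lem:moments}
For all $t$,
\[
\E\Delta_t^2\le C\frac{r_t}d,\qquad
\Var U_t\le CS_L,\qquad
\E(U^*)^2\le C,\qquad
\E\kappa_t\le\lambda_t+C\lambda_t^2.
\]
Moreover, $\E\int k^2(k-1)\dd\nu_s(k)\le Cp^2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:vars} and \eqref{eq:V2}. It implies the second, and also the third by Doob's inequality.

By Hoeffding's comparison theorem \cite[Theorem 4]{Hoeffding}, the expectation of a convex function of a sample sum does not decrease if sampling without replacement is changed to sampling with replacement. Hence
\[
\E[\kappa_t\mid\F_{t-1}]\le r_t\kappa_{t-1}+3r_t^2\sigma_{t-1}^4,
\qquad\text{so}\qquad
\frac{\E\kappa_t}{\lambda_t}\le\frac{\E\kappa_{t-1}}{\lambda_{t-1}}+C\lambda_t.
\]
Since $\kappa_0\le\lambda_0$ and the $\lambda_t$ grow geometrically, the fourth bound follows.

For integers $k\ge0$ we have $(1-p)^4k^4\le(k-p)^4$. Thus $\E\int k^4\dd\nu_s\le p+Cp^2$. The last claim follows from $k^2(k-1)\le k^4-k$.
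\end{proof}

\subsection{Deviations of the variance}

The next lemma uses the notation of Section~\ref{sec:one}. We need the following consequence of Bonami's inequality \cite[Chapter 9]{ODonnell}: a real polynomial $f$ of degree at most two in independent uniform signs satisfies $\|f\|_2\le9\|f\|_1$.

\begin{lemma}\label{lem:anti}
Suppose that $\gamma(P)\ge\gamma$, $r\le\gamma d/8$ and $0<\kappa\le d\sigma^4/8$. Then
\[
\E|\sigma_+^2-\E\sigma_+^2|\ge c_\gamma\,r\sigma^2\min\Bigl\{\sqrt{\frac rd},\frac{r\sigma^4}\kappa\Bigr\}.
\]
\end{lemma}

\begin{proof}
The hypotheses force $d\ge16$. We have $\sigma_+^2=d^{-1}\sum_{k,l}A_{kl}\,y(\pi(k))y(\pi(l))$. Given $\lfloor d/2\rfloor$ disjoint pairs $(k_a,l_a)$ in $[d]$, put
\[
\widetilde A_{ab}=A_{k_ak_b}-A_{k_al_b}-A_{l_ak_b}+A_{l_al_b}\qquad(a\ne b).
\]
Choose the pairs uniformly at random and expand $\widetilde A_{ab}^2$. Each of the four squares has mean $\gamma(P)r^3/(d-1)$. Each negative cross term involves two entries with a common index, whose product has mean at most $r^4/((d-1)(d-2))$. Thus the mean of $\widetilde A_{ab}^2$ is at least
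\[
\frac{4\gamma r^3}{d-1}-\frac{8r^4}{(d-1)(d-2)}\ge\frac{2\gamma r^3}d.
\]
We can therefore fix the pairs so that $\sum_{a<b}\widetilde A_{ab}^2\ge\gamma dr^3/8$. We also have $|\widetilde A_{ab}|\le2r$ and $\sum_{b\ne a}|\widetilde A_{ab}|\le2r^2$.

Exchange the values of $\pi$ on each pair independently with probability $1/2$. This preserves the law of $\pi$. Given the original $\pi$, the new value of $\sigma_+^2-\E\sigma_+^2$ is a polynomial of degree at most two in the corresponding signs. The coefficient of the product of the signs $a<b$ is $\widetilde A_{ab}w_aw_b/(2d)$, where $w_a=y(\pi(k_a))-y(\pi(l_a))$. Hence
\begin{equation}\label{eq:bonami}
\E|\sigma_+^2-\E\sigma_+^2|\ge\frac{\E\sqrt H}{18d},
\qquad H=\sum_{a<b}\widetilde A_{ab}^2w_a^2w_b^2.
\end{equation}

We estimate two moments of $H$. Start from four independent indices, and discard the outcomes in which an index of the first pair equals an index of the second. This gives
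\[
\E w_a^2w_b^2\ge4\sigma^4-\frac4d(\kappa+3\sigma^4)\ge2\sigma^4,
\]
so $\E H\ge\gamma dr^3\sigma^4/4$. Each term of $H^2$ involves at most eight indices. Replacing them by independent ones costs a factor of at most $2^8$. Sort the terms according to whether the two pairs $\{a,b\}$ have two, one or no elements in common. We obtain
\[
\E H^2\le C\bigl(\kappa^2dr^5+\kappa\sigma^4dr^6+\sigma^8d^2r^6\bigr)
\le C\bigl(\kappa^2dr^5+\sigma^8d^2r^6\bigr).
\]
By H\"older's inequality,
\[
\E\sqrt H\ge\frac{(\E H)^{3/2}}{(\E H^2)^{1/2}}
\ge c_\gamma\min\Bigl\{\frac{dr^2\sigma^6}\kappa,\ \sigma^2\sqrt{dr^3}\Bigr\}.
\]
Insert this in \eqref{eq:bonami}.
\end{proof}

\begin{proposition}\label{prop:variance}
If $\gamma(P_t)\ge\gamma$ for all $t$ and $\rho$ is sufficiently small in terms of $\gamma$, then $\E|U_L-1|\ge c_\gamma\rho$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, there is an absolute constant $K$ such that, for small $\rho$, the event
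\[
\{U_{t-1}\ge1/4\}\cap\{\kappa_{t-1}\le K(\lambda_{t-1}+\lambda_{t-1}^2)\}
\]
has probability at least $1/2$. On this event,
\[
\frac{\kappa_{t-1}}{\sigma_{t-1}^4}\le16K\Bigl(1+\frac d{B_{t-1}}\Bigr).
\]
Let $K_0=256K$. For small $\rho$ we have $d\ge K_0$ and $r_t\le\gamma d/8$. If $B_{t-1}\ge K_0$, Lemma~\ref{lem:anti} applies on this event, and $r_t\sigma_{t-1}^4/\kappa_{t-1}\ge c\min\{1,\lambda_t\}$. Hence
\begin{equation}\label{eq:increment}
\E|\Delta_t|\ge c_\gamma\min\{\sqrt{r_t/d},\lambda_t\}\qquad\text{whenever }B_{t-1}\ge K_0.
\end{equation}

Write $e=\E|U_L-1|$. By \eqref{eq:EU}, $e\ge1-e^{-S_L/2}\ge S_L/3$, where the exponential has its usual meaning. Also $\E|U_L-\E U_L|\le2e$, so $\E|\widetilde U_t-1|\le4e$ for all $t$ by the martingale property.

We first bound $p$. If $B_{s-1}\ge K_0$, then \eqref{eq:increment} gives $c_\gamma p\le\E|\Delta_s|\le8e$. Otherwise $p\le K_0r_s/d\le3K_0e$. In both cases $e\ge c_\gamma p$.

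Next, suppose that $s<L$. For $t>s$ we have $B_{t-1}^2>d/r_t\ge\rho^{-2}$. So for small $\rho$, \eqref{eq:increment} gives $\E|\Delta_t|\ge c_\gamma\sqrt{r_t/d}$. Let $X=\widetilde U_L-\widetilde U_s$. Burkholder's square function inequality in $L^{3/2}$ \cite{Burkholder}, followed by Jensen's inequality, gives
\[
\|X\|_{3/2}\ge c\,\Bigl\|\Bigl(\sum_{t>s}\Delta_t^2\Bigr)^{1/2}\Bigr\|_{3/2}
\ge c\Bigl(\sum_{t>s}(\E|\Delta_t|)^2\Bigr)^{1/2}\ge c_\gamma\sqrt{S'}.
\]
On the other hand, $\|X\|_2\le C\sqrt{S'}$ and $\|X\|_{3/2}^3\le\|X\|_1\|X\|_2^2$. Thus $8e\ge\|X\|_1\ge c_\gamma\sqrt{S'}$. The result follows from \eqref{eq:rho}.
\end{proof}

\subsection{From the variance to the Wasserstein distance}

A discrepancy in variance could in principle come from far tails and have little effect on $W_1$. The next proposition rules this out. Let $\Phi$ be the characteristic function of $Z_\lambda-\lambda$.

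\begin{proposition}\label{prop:linear}
Let $0<\eta\le1$, $\theta=\eta/\ell$ and $m=\lambda\theta^2$. Then
\[
\E\Bigl|\varphi_L(\theta)-\Phi(\theta)+\frac m2(U_L-1)\Bigr|\le Cm\rho(\eta+\rho).
\]
\end{proposition}

\begin{proof}
Note that $\theta\le\eta$ and $m\le\eta^2$. With $n_t=B_L/B_t$, define
\[
X_t=\varphi_t(\theta)^{n_t}+\frac m2U_t,\qquad
X_*=\Phi(\theta)+\frac m2,\qquad
g(x)=e^{\ii\theta x}+\frac{\theta^2x^2}2.
\]
Then $|g''(x)|\le\theta^3|x|$. We bound $X_s-X_*$ and $X_L-X_s$ separately.

\emph{The first $s$ layers.} Write $n=n_s$ and $z=\varphi_s(\theta)$. Let $\phi$ be the characteristic function of $Z_p-p$ at $\theta$, so that $\phi^n=\Phi(\theta)$. Since $np\theta^2=m$,
\begin{equation}\label{eq:initial}
X_s-X_*=\bigl[z^n-\phi^n-n(z-\phi)\bigr]+n\int g(k-p)\dd\bigl(\nu_s-\Pois(p)\bigr)(k).
\end{equation}
The signed measure $\nu_s-\Pois(p)$ annihilates affine functions. Moreover, for a smooth function $f$ and an integer $k\ge0$,
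\[
|f(0)+k(f(1)-f(0))-f(k)|\le\binom k2\max_{[0,k]}|f''|.
\]
Let $f_2=\int k(k-1)\dd\nu_s$ as before, and let $f_3=\int k^2(k-1)\dd\nu_s$. The corresponding Poisson moments are $p^2$ and $p^3+2p^2$. Therefore the last term in \eqref{eq:initial} has modulus at most $n\theta^3(f_3+3p^2)$, and $|z-\phi|\le\theta^2(f_2+p^2)/2$. By Lemma~\ref{lem:cf}, $|z^k\phi^{n-1-k}-1|\le m(1+U_s)/2$ for $0\le k<n$. The bracket in \eqref{eq:initial} thus has modulus at most
\[
\frac{m^2}{4p}(f_2+p^2)(1+U_s).
\]
If $K$ has the size-biased law of $\nu_s$, then $U_s\le\E K$, and so
\[
f_2U_s\le p\,\E[K-1]\,\E K\le p\,\E[K(K-1)]=f_3.
\]
Since $\E f_2\le p^2$, $\E f_3\le Cp^2$ and $\E U_s\le1$, we conclude that
\begin{equation}\label{eq:first}
\E|X_s-X_*|\le C(m\theta p+m^2p)\le Cm\eta p.
\end{equation}

\emph{The remaining layers.} Fix $t>s$ and condition on $\F_{t-1}$. Use the notation of Lemma~\ref{lem:powers} for the centered version of $y_{t-1}$, with $r=r_t$ and $n=n_t$, and write $U=U_{t-1}$. Then $nr\sigma^2\theta^2=mU$, so $nv_r\le mU$ and $v_{nr}\le mU$. We have
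\[
X_t-X_{t-1}=\underbrace{n(\zeta^{n-1}-1)\varepsilon+n(T_g-\E T_g)}_{M_t}+D_t,
\]
where
\[
D_t=(z^n-\zeta^n-n\zeta^{n-1}\varepsilon)+(\zeta^n-\varphi^{rn})+\frac m2\bigl(\E[U_t\mid\F_{t-1}]-U\bigr).
\]
By \eqref{eq:p1} and \eqref{eq:meanvar}, $\E[|D_t|\mid\F_{t-1}]\le CmUr/d$. Thus $\sum_{t>s}\E|D_t|\le CmS'$.

The $M_t$ are martingale differences. Lemma~\ref{lem:cf} gives
\[
|\zeta^{n-1}-1|^2\le\min\{2,mU/2\}^2\le mU.
\]
By \eqref{eq:vars}, the first term of $M_t$ then has conditional variance at most $C(r/d)m^3U^3$. For the second term, the bound on $g''$ gives
\[
|\nabla^2g|\le\theta^3|\xi_1-\xi_1'|\,|\xi_2-\xi_2'|\bigl(|Y|+|\xi_1|+|\xi_1'|+|\xi_2|+|\xi_2'|\bigr),
\]
so $\E|\nabla^2g|^2\le C\theta^6(r\sigma^6+\sigma^2\kappa)$. Using Lemma~\ref{lem:second} and $nr\theta^2=m/\lambda_{t-1}$, we get
\[
\E[|M_t|^2\mid\F_{t-1}]\le Cm^2\frac{r_t}d\Bigl(\eta^2U_{t-1}^3+U_{t-1}\frac{\theta^2\kappa_{t-1}}{\lambda_{t-1}}\Bigr).
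\]
Let $M=\sum_{t>s}M_t$, and let $\langle M\rangle$ be the sum of these conditional variances. By Lemma~\ref{lem:moments}, $\E[\theta^2\kappa_{t-1}/\lambda_{t-1}]\le C\theta^2(1+\lambda)\le C\eta^2$. Bounding $U_{t-1}$ by $U^*$ and applying Cauchy--Schwarz gives
\[
\E\langle M\rangle^{1/2}\le Cm\eta\sqrt{S'}\Bigl(\E(U^*)^{3/2}+(\E U^*)^{1/2}\Bigr)\le Cm\eta\sqrt{S'}.
\]
We now use Lenglart's inequality $\E|M|\le3\E\langle M\rangle^{1/2}$. To prove it, stop the martingale just before its predictable variance exceeds $a^2$. This gives
\[
\Pp(|M|>a)\le\Pp(\langle M\rangle>a^2)+a^{-2}\,\E\min\{\langle M\rangle,a^2\},
\]
and it remains to integrate over $a>0$. Hence $\E|X_L-X_s|\le Cm(\eta\sqrt{S'}+S')$. Together with \eqref{eq:first} and \eqref{eq:rho}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
A coupling shows that $|\varphi_L(\theta)-\Phi(\theta)|\le\theta\,W_1(\nu_L,\Pois(\lambda))$. Also $m/\theta=\eta\Lambda$. For small $\rho$, Propositions~\ref{prop:variance} and~\ref{prop:linear} therefore give
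\[
\E W_1\bigl(\nu_L,\Pois(\lambda)\bigr)\ge\eta\Lambda\rho\,(c_\gamma-C\eta-C\rho).
\]
Choose $\eta$ small in terms of $\gamma$. This proves the theorem when $\rho\le\rho_0$, for some $\rho_0>0$ depending only on $\gamma$. If $\rho>\rho_0$, then $S_L>\rho_0^2$ and Theorem~\ref{thm:iff} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $2\le r\le d$, let $P$ be the kernel in which $k$ has out-neighbors $k,k+1,\ldots,k+r-1$ modulo $d$. Then $A_{k,k+j}=(r-j)_++(r-d+j)_+$ for $1\le j<d$. Hence
\[
\gamma(P)\ge\frac2{r^3}\sum_{j=1}^{r-1}j^2\ge\frac14.
\]
Use such a kernel in each layer and apply Theorem~\ref{thm:overlap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
All overlaps are at least $1/(2r)$. If $t\ge(L+1)/2$, then $B_{t-1}B_t=r^{2t-1}\ge d$, so layer $t$ contributes $r/d$ to $\rho^2$. Thus $rL/(2d)\le\rho^2\le rL/d$, and Theorems~\ref{thm:main} and~\ref{thm:overlap} give the result.
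\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Since $(R_L)_{ij}=N_L(i,j)/(\lambda d)$,
\[
\|(R_L)_i-u\|_{\TV}=\frac1{2\lambda}\int|k-\lambda|\dd\nu_L(k).
\]
Suppose that $\lambda\ge1$. Then this quantity differs from $\Psi(\lambda)$ by at most $W_1(\nu_L,\Pois(\lambda))/(2\lambda)$, and $\Psi(\lambda)\ge c/\sqrt\lambda$ by Stirling's formula.

Suppose that $\lambda<1$. As $\nu_L$ has mean $\lambda$, the same quantity equals $\nu_L(\{0\})$. It differs from $\Psi(\lambda)=e^{-\lambda}\ge e^{-1}$ by at most $W_1(\nu_L,\Pois(\lambda))$. In both cases Theorem~\ref{thm:main} completes the proof.
\end{proof}

Finally, $\E\|\mu R_L-u\|_{\TV}$ is convex in $\mu$, so the supremum defining $\mathcal C_d(L)$ is attained at a point mass. For groups of size $b$ we have $\lambda=b^L/d$ and $\rho^2\le bL/d$. Corollary~\ref{cor:tv} then gives \eqref{eq:consensus}.

\end{document}
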